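\documentclass[a4paper,11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}

\title{The Smoothed Complexity of $k$-Means Is Quadratic for Few Clusters,
but Not for Many}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-means method has polynomial smoothed running time, but the best published
bound on its number of iterations is $O(n^{34}k^{34}d^8\log^4(n)/\sigma^6)$. Here
$n$ is the number of points, $d$ the dimension, and $\sigma$ the standard deviation
of the Gaussian noise.

We prove the bound $n^{2+2/d+o(1)}/\sigma^2$ in every dimension, provided that
$k\log k=o(\log n)$. We also show that a constant number of clusters suffices for
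$n^{2-\gamma}/\sigma^2$ iterations, for any $\gamma>0$. Thus the exponent $2$ is
optimal for both $n$ and $1/\sigma$.

Finally, the restriction on $k$ cannot be dropped: there are perturbed instances
with $k,d\le n^\gamma$ on which the method needs $n^{2.0001}/\sigma^2$ iterations.
\end{abstract}

\section{Introduction}

The $k$-means method~\cite{Lloyd} is the standard heuristic for clustering points in
Euclidean space. It usually stops after few iterations, yet it can need
exponentially many. Smoothed analysis~\cite{ST} accounts for this by adding a little
noise to an adversarial input and bounding the expected running time. Such a bound
is known for $k$-means, but it is a polynomial of degree $34$ in the number of
points.

In most applications, the number of clusters is tiny compared to the number of
points. Our aim is to find the true degree in this situation, and to decide whether
the answer carries over to many clusters.

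\subsection{The Method and the Model}

The input consists of points $x_j=\mu_j+\xi_j\in\RR^d$ for $j\in[n]=\{1,\dots,n\}$.
The means $\mu_j\in[0,1]^d$ are arbitrary, and the $\xi_j$ are independent with law
$N(0,\sigma^2I_d)$. Starting from $k$ centers, the method repeats two steps until
the assignment no longer changes:
\begin{enumerate}
\item Assign each point to its nearest center, breaking ties by the smallest index.
\item Discard the centers without points, and move every other center to the mean of
its points.
\end{enumerate}
Let $T$ be the largest number of different assignments in a run, over all choices of
the initial centers. A run has at most $T+1$ iterations. The initial centers may
depend on the perturbed points, as they may in the earlier upper bounds. We assume
$2\le k\le n$ and $\sigma\le1$. Larger $\sigma$ reduces to $\sigma=1$ by scaling.

\subsection{Related Work}

Inaba et al.~\cite{Inaba} bounded $T$ by $n^{O(kd)}$. Superpolynomial worst-case
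lower bounds are due to Arthur and Vassilvitskii~\cite{AV1} and
Vattani~\cite{Vattani}. Roughgarden and Wang~\cite{RW} showed that predicting the
outcome of the method is PSPACE-complete.

Arthur and Vassilvitskii proved a polynomial smoothed bound for
$d=\Omega(n/\log n)$~\cite{AV1} and the bound $\poly(n^k,1/\sigma)$ in
general~\cite{AV2}. Manthey and R\"oglin~\cite{MR} improved this to
$\poly(n^{\sqrt k},1/\sigma)$ and to $k^{kd}\poly(n,1/\sigma)$. Arthur, Manthey, and
R\"oglin~\cite{AMR} then obtained $O(n^{34}k^{34}d^8\log^4(n)/\sigma^6)$, which is
the best published bound known to us.

From these papers we take the plan of bounding the decrease of the potential from
below. Using the rank of a long sequence of steps is an idea from the analysis of
local search for Max-Cut~\cite{ER,ABPW}. Manthey and van Rhijn~\cite{MvR} follow the
centers through such a sequence for the Hartigan--Wong method. Our reconstruction of
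a run from a short certificate resembles the argument of Moitra and
O'Donnell~\cite{MO} for Pareto optima. Our lower bounds use nested gadgets, as
in~\cite{AV1,Vattani} and in slowly converging symmetric threshold
networks~\cite{GO,HL}. Lemma~\ref{lem:select} is a second moment argument of the
kind used for random partitioning~\cite{KKLO}.

\subsection{New Results}

Our main result is an upper bound that does not grow with the dimension.

\begin{theorem}\label{thm:upper}
For all $d\ge1$ and all means in $[0,1]^d$, the bound
\[
 T\le \frac{n^{2+2/d}}{\sigma^2}\cdot
 \exp\Bigl(O\bigl(\sqrt{k\log k\log n}+k\log k\bigr)\Bigr)
\]
holds in expectation and with probability at least $1-n^{-6kd}$. The implied
constant is absolute.
\end{theorem}

For $k\log k=o(\log n)$, this is $n^{3+o(1)}/\sigma^2$ in the plane and
$n^{2+o(1)}/\sigma^2$ whenever $d\to\infty$. The second bound is best possible.

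\begin{theorem}\label{thm:lower}
For all $\gamma>0$ and $\nu\ge1$, there is a constant $k_0$ with the following
property. For large $n$ and all $k\ge k_0$, $d\ge n^\gamma$, and
$\sigma\in[n^{-\nu},n^{-1}]$, there are means in $[0,1]^d$ such that
$T\ge n^{2-\gamma}/\sigma^2$ with probability $1-o(1)$.
\end{theorem}

\begin{corollary}\label{cor:tight}
Let $k\to\infty$ with $k\log k=o(\log n)$, let $d\ge n^{\Omega(1)}$, and let
$\sigma=n^{-\nu}$ for a constant $\nu\ge1$. Then the maximum of $\mathrm E[T]$ over
all means is $n^{2\pm o(1)}/\sigma^2$.
\end{corollary}

One would like to have $n^{2+o(1)}\poly(k,d)/\sigma^2$ for all $k$. This is false.

\begin{theorem}\label{thm:many}
Let $\gamma>0$ and $\nu\ge1$. For large $n$ and all $\sigma\in[n^{-\nu},n^{-1}]$,
there are $k,d\le n^\gamma$ and means in $[0,1]^d$ such that
$T\ge n^{2.0001}/\sigma^2$ with probability $1-o(1)$.
\end{theorem}

We do not determine the exponent for large $k$. Once $k\log k$ exceeds a large
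multiple of $\log n$, the dependence on $n$ in Theorem~\ref{thm:upper} is worse than
in~\cite{AMR}. Both lower bounds choose the initial centers after the perturbation.

\subsection{Outline}

Section~\ref{sec:slow} shows that every long sequence of iterations contains one
that decreases the potential by about $d\sigma^2/n^{1+2/d}$. This is all that
Theorem~\ref{thm:upper} needs. Section~\ref{sec:counter} describes an abstract
counter. In Section~\ref{sec:few}, $k$-means simulates this counter with constantly
many clusters. Section~\ref{sec:many} extends the counter to scales below the noise.
The theorems are derived in Section~\ref{sec:proofs}.

\subsection{Preliminaries}

A \emph{labeling} is a map $\pi\colon[n]\to[k]$. Let $\chi_i(\pi)\in\{0,1\}^n$ be
the indicator vector of its $i$-th cluster. For $\chi\in\RR^n$, put
$\Sigma(\chi)=\sum_j\chi_jx_j$ and $|\chi|=\sum_j\chi_j$. Both are linear in $\chi$.
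A nonempty cluster has the center $c_i(\pi)=\Sigma(\chi_i(\pi))/|\chi_i(\pi)|$, and
the potential is $\Psi(\pi)=\sum_j\|x_j-c_{\pi(j)}(\pi)\|^2$.

Let $\pi'$ be the labeling that follows $\pi$. Reassigning points does not increase
the potential, and moving the $i$-th center decreases it by
$|\chi_i(\pi')|\cdot\|c_i(\pi')-c_i(\pi)\|^2$~\cite{Kanungo}. Hence, if
$\Psi(\pi)-\Psi(\pi')\le\eps$, then every nonempty cluster of $\pi'$ satisfies
\begin{equation}\label{eq:move}
 \bigl\|\Sigma(\chi_i(\pi'))-|\chi_i(\pi')|\,c_i(\pi)\bigr\|\le\sqrt{n\eps}.
\end{equation}
If the potential does not drop at all, no center moves and $\pi'$ is final. So no
labeling recurs before termination.

A labeling is \emph{Voronoi} if it arises from some centers by Step~1. Any set of at
most $n$ points has at most $W=n^{6kd}$ Voronoi labelings (cf.~\cite{Inaba}).
Indeed, such a labeling is determined by the signs of the forms
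$(\theta_i-2x\cdot c_i)-(\theta_{i'}-2x\cdot c_{i'})$, where $\theta_i=\|c_i\|^2$,
or $\theta_i$ is huge if center $i$ is absent. These are $m\le n\binom k2$ linear
forms in $k(d+1)$ variables. They have at most $(2m+1)^{k(d+1)}\le W$ sign vectors.
In particular, $T\le W$.

We use the standard bound $\Pr[\|\xi_j\|>\sigma(\sqrt d+t)]\le e^{-t^2/2}$. Let
$\rho=5\sigma\sqrt{kd\ln n}$, and let $\mathcal F$ be the event that
$\|\xi_j\|>\rho$ for some $j$. Then $\Pr[\mathcal F]\le n^{1-8kd}\le n^{-7kd}$.

\section{Long Sequences of Iterations}\label{sec:slow}

Fix an integer $r\ge k$, and put
\[
 q=k+r,\qquad G=n^{20k/r}(2k)^{6r},\qquad
 \eps=\frac{d\sigma^2}{e\,G^2\,n^{1+2/d}}.
\]
A \emph{slow sequence} consists of $k^q+1$ distinct labelings $\pi_0,\pi_1,\dots$
such that $\pi_0$ is Voronoi, each labeling follows the previous one, and the
potential drops by at most $\eps$ in each step.

We cannot afford a union bound over the points that move in such a sequence. But the
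method is deterministic, so these points can be computed from the centers. We
therefore pay for the first labeling once, and after that only for one point per
linearly independent cluster.

\begin{lemma}\label{lem:slow}
With probability at least $1-W^{-1}$, the event $\mathcal F$ does not occur and
there is no slow sequence.
\end{lemma}

\begin{proof}
Consider a slow sequence. List the vectors $\chi_i(\pi_t)$ by increasing $t$, and
for equal $t$ by increasing $i$. Their span has dimension at least $q$. Otherwise,
fewer than $q$ coordinates would determine every vector in the span. Each $\pi_t$
would then be determined by the labels of these points, which leaves room for only
$k^{q-1}$ labelings. In particular, we may assume $q\le n$.

Let $\chi^1,\dots,\chi^q$ be the first $q$ vectors of the list that are not in the
span of their predecessors. Write $\chi^a=\chi_{i_a}(\pi_{t_a})$, and let $q_0\le k$
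be the number of $a$ with $t_a=0$. Choose a set $I\subseteq[n]$ of $q$ \emph{pivots}
such that the matrix $Q=(\chi^a_j)_{a\in[q],\,j\in I}$ is invertible. The
\emph{certificate} of the sequence consists of
\begin{itemize}
\item $I$, $Q$, $q_0$, and $i_1,\dots,i_q$, and
\item the restriction of $\pi_{t_a-1}$ to $I$, for each $a>q_0$.
\end{itemize}
There are at most $n^q\,2^{q^2}k^{1+q+q^2}\le n^q(2k)^{6r^2}$ certificates.

Fix a certificate and condition on the points outside $I$. The restriction of
$\pi_0$ to these points is Voronoi, so it is one of at most $W$ labelings. By
Lemma~\ref{lem:cert} below and a union bound, the probability that a slow sequence
exists and $\mathcal F$ does not occur is at most
\[
 n^{k+r}(2k)^{6r^2}\cdot W\cdot n^{6kd}(nG^d)^{-r}
 \le n^{13kd}(2k)^{6r^2}G^{-rd}\le n^{-7kd}.
\]
Adding $\Pr[\mathcal F]$ gives at most $2n^{-7kd}\le W^{-1}$.
\end{proof}

\begin{lemma}\label{lem:cert}
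Fix a certificate, the points outside $I$, and the labels that $\pi_0$ gives to
these points. The probability, over the pivots, that $\mathcal F$ does not occur and
a slow sequence with these data exists is at most $n^{6kd}(nG^d)^{-r}$.
\end{lemma}

\begin{proof}
Let $z_a=\sum_{j\in I}Q_{aj}x_j$. Since $Q$ is an invertible integer matrix, we have
$|\det Q|\ge1$. So $(z_1,\dots,z_q)$ has a density that is at most
$(2\pi\sigma^2)^{-qd/2}$.

We claim that, whenever the event occurs, the whole vector $\chi^a$ and, for
$a>q_0$, all centers of $\pi_{t_a-1}$ can be computed from the fixed data and
$z_1,\dots,z_{a-1}$. For $a\le q_0$, the vector $\chi^a$ is given by the fixed data.
Let $a>q_0$, and assume the claim for all smaller indices. For each $a'<a$, we then
know $|\chi^{a'}|$ and
\[
 \Sigma(\chi^{a'})=z_{a'}+\sum_{j\notin I}\chi^{a'}_jx_j .
\]
Every vector $\chi_i(\pi_{t_a-1})$ precedes $\chi^a$ in the list. Hence it is a
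linear combination of $\chi^1,\dots,\chi^{a-1}$. The coefficients are determined by
its restriction to $I$, because $Q$ is invertible, and the certificate provides this
restriction. By linearity, we obtain the size and the sum of every cluster of
$\pi_{t_a-1}$, and thus all its centers. The centers determine the labels that
$\pi_{t_a}$ gives to the points outside $I$. Together with $i_a$ and row $a$ of $Q$,
this yields $\chi^a$, which proves the claim.

For $a>q_0$, inequality~\eqref{eq:move} now says that $z_a$ lies within distance
$\sqrt{n\eps}$ of
\[
 |\chi^a|\,c_{i_a}(\pi_{t_a-1})-\sum_{j\notin I}\chi^a_jx_j .
\]
By the claim, this point is a fixed function of $z_1,\dots,z_{a-1}$. The function is
semialgebraic, hence measurable; we set it to zero where the computation is
undefined. For $a\le q_0$, the vector $z_a$ lies within distance $n\rho$ of
$\sum_{j\in I}Q_{aj}\mu_j$, as $\mathcal F$ does not occur.

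We integrate over $z_q,z_{q-1},\dots,z_1$ in this order. A ball of radius $t$ has
volume at most $(2\pi et^2/d)^{d/2}$. Together with its share of the density, it
contributes the factor $(et^2/(d\sigma^2))^{d/2}$. For $t=n\rho$, this is at most
$(68n^4)^{d/2}\le n^{6d}$, and there are at most $k$ such factors. For
$t=\sqrt{n\eps}$, it equals $(nG^d)^{-1}$, and there are at least $r$ such factors.
\end{proof}

\section{A Counter}\label{sec:counter}

A lower bound that matches Theorem~\ref{thm:upper} must spend the potential almost
without waste. We first build a network of switches in which each level multiplies
the number of steps by $B$ and the energy by only $O(B)$.

The levels are $l=l_0,\dots,h$. Level $l$ has an odd parameter $B_l$ and an energy
$E_l$, where $E_{l+1}=1089B_lE_l$. It consists of the \emph{switches} $(l,a)$ for
$a\in[2B_l]$. A \emph{state} gives each switch $u$ a sign $s_u$. For $l<h$, let
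\[
 D_l=\sum_{b=1}^{B_{l+1}}(-1)^{b-1}s_{l+1,2b-1},\qquad
 A_l=\sum_{b=1}^{B_{l+1}}(-1)^{b-1}s_{l+1,2b},\qquad
 Z_l=\sum_{a=1}^{2B_l}s_{l,a}.
\]
Level $l+1$ issues an order to level $l$ through $D_l$ and acknowledges its
completion through $A_l$. The switches $(l,2b)$ with $l_0<l<h$ are called
\emph{sensors}. We put
\[
 \kappa_{l,2b}=2+\frac{2b-1-B_l}{4B_l}-\frac{4E_{l-1}}{E_l}
\]
for sensors and $\kappa_u=1$ for all other switches. Thus $1\le\kappa_u\le9/4$.

We define vectors $P_u$ by listing the coordinates of $\sum_us_uP_u$ in an
orthonormal basis. For each $l<h$, there are $2B_l+2$ coordinates, equal to
$\sqrt{E_l}$ times
\[
 2D_l+s_{l,1},\qquad s_{l,a}+s_{l,a+1}\ \ (1\le a<2B_l),\qquad
 s_{l,2B_l}+2A_l,\qquad \frac{Z_l+64B_lD_l}{\sqrt{8B_l}}.
\]
In addition, each switch $u$ on level $l$ has a basis vector $e_u$ of its own, with
coordinate $\sqrt{\kappa_uE_l}\,s_u$. Then $\|P_u\|^2\le5E_l$. Let $V_l$ be the sum
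of $s_vP_v$ over all switches $v$ on levels $l$ and $l+1$. The \emph{field} of a
switch $u$ on level $l$ is
\[
 \Phi_u=P_u\cdot(V_{l-1}+V_l).
\]
In one step, all signs $s_u$ are replaced simultaneously by the signs of the
$\Phi_u$. Initially, $s_{h,1}=1$ and all other signs are $-1$.

\begin{lemma}\label{lem:counter}
The counter changes its state in each of its first $\prod_{l<h}B_l$ steps. In every
state that it reaches, a switch $u$ on level $l$ satisfies $|\Phi_u|\ge2E_{l-1}$ if
it is a sensor, and $|\Phi_u|\ge E_l/2$ otherwise.
\end{lemma}

\begin{proof}
Write $s_{l,0}=D_l$ and $s_{l,2B_l+1}=A_l$. Expanding the definition gives
\[
 \frac{\Phi_{l,a}}{E_l}=2(s_{l,a-1}+s_{l,a+1})+(4+2\kappa_{l,a})s_{l,a}
 +8D_l+\frac{Z_l}{4B_l}+\theta_{l,a}\qquad(l<h)
\]
and $\Phi_{h,a}/E_h=2s_{h,a}+\theta_{h,a}$. Here $\theta_{l_0,a}=0$. For $l>l_0$,
with primes referring to level $l-1$,
\begin{align*}
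 \theta_{l,2b-1}&=(-1)^{b-1}\tfrac{E'}{E_l}\bigl(2s'_1+8Z'+(8+1024B')D'\bigr),\\
 \theta_{l,2b}&=(-1)^{b-1}\tfrac{E'}{E_l}\bigl(2s'_{2B'}+8A'\bigr).
\end{align*}

Call a level $l<h$ \emph{idle} if all its signs equal $D_l=A_l$. Call it \emph{busy
at position} $p\in\{0,\dots,2B_l\}$ if $D_l=-A_l$, its first $p$ signs equal $D_l$,
and the others equal $A_l$. A state is \emph{regular} if level $h$ is as in the
initial state and every other level is idle or busy. The initial state is regular.

If the first $p$ signs on level $l$ equal $\tau$ and the others equal $-\tau$, then,
as $B_l$ is odd,
\begin{equation}\label{eq:DA}
 D_{l-1}=\tau(-1)^{\lceil p/2\rceil-1},\qquad
 A_{l-1}=\tau(-1)^{\lfloor p/2\rfloor-1}.
\end{equation}
So in a regular state, level $l-1$ is busy exactly if $p$ is odd. Moreover,
$|\theta_{l,a}|\le1050/1089<1$ and $|Z_l/(4B_l)|\le1/2$. Hence level $h$ does not
change. For $l<h$, there are four cases.
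\begin{itemize}
\item If $s_{l,a}=D_l$, then $D_l\Phi_{l,a}/E_l\ge-4+6+8-3/2$. The switch stays.
\item If the level is busy at $p$ and $a\ge p+2$, then
$D_l\Phi_{l,a}/E_l\le-4-6+8+3/2=-1/2$. The switch stays.
\item If $a=p+1$ is not a sensor, then $D_l\Phi_{l,a}/E_l\ge-6+8-3/2=1/2$. The
switch flips.
\item If $a=p+1=2b$ is a sensor, then $Z_l=D_l(4b-2-2B_l)$, and \eqref{eq:DA} gives
$D'=-A'=(-1)^{b-1}D_l$. The choice of $\kappa_{l,2b}$ yields
$D_l\Phi_{l,a}=2E'D's'_{2B'}$. So the sensor flips exactly if level $l-1$ has
reached position $2B'$.
\end{itemize}

Let $l$ be the lowest busy level. All levels between $l$ and $h$ are busy at odd
positions. If level $l$ is not at its last position, only its next switch flips. For
$l>l_0$, this switch has an odd index, so the flip reverses $D_{l-1}$ and makes
level $l-1$ busy at position $0$. If level $l<h-1$ is at its last position, only the
next sensor of level $l+1$ flips, and level $l$ becomes idle. In both cases the
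state remains regular.

Thus each pass through a level $l>l_0$ contains $B_l$ passes through level $l-1$.
The counter stops after one pass through level $h-1$.
\end{proof}

\section{An Instance with Constantly Many Clusters}\label{sec:few}

Fix $\gamma\in(0,1]$ and $\nu\ge1$, and let $\sigma\in[n^{-\nu},n^{-1}]$ with $n$
large. From now on, implied constants may depend on $\gamma$ and $\nu$. In an
equation between vectors, $O(X)$ denotes a vector of norm $O(X)$.

Let $b$ be an odd integer with $\lambda:=33b=\Theta(n^{\gamma/250})$, and let
$B=b^2$. Let $N$ be the largest power of $\lambda$ not exceeding $n\lambda^{-4}$.
Put $\zeta=\sigma\lambda^2$ and $R_0=R_1=\zeta\lambda^{60}$. Let $l^*$ be the
largest integer with $R_1\lambda^{l^*-1}\le1/10$. For $l\ge1$, put
\[
 R_l=R_1\lambda^{\min\{l,l^*\}-1},\qquad m_l=\lambda^{\max\{0,l-l^*\}},\qquad
 E_l=(m_lR_l)^2.
\]
Define $h$ by $m_h=N\lambda^{-33}$ and $J$ by $\lambda^J=N\lambda^{-23}$. Both are
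$O(1)$. We use the counter with levels $1,\dots,h$ and $B_l=B$. Since
$\lambda^{h-1}=m_hR_h/R_1\ge n/(10\sigma\lambda^{101})$, its number of steps is at
least
\begin{equation}\label{eq:steps}
 B^{h-1}=(\lambda^2/1089)^{h-1}=\Omega\bigl(n^2\sigma^{-2}\lambda^{-202}\bigr).
\end{equation}

We now place the means and prescribe a clustering for each state. All vectors $g_l$
and $e_{j,u,t}$ below are new orthonormal basis vectors. The main clusters
$K_0,\dots,K_{h+1}$ have the \emph{nominal centers} $\bar c_0=0$ and
$\bar c_l=\bar c_{l-1}+\Delta_lg_l$, where $\Delta_l=R_l\lambda^{-6}$. Let
$o_l=(\bar c_{l-1}+\bar c_l)/2$.
\begin{description}
\item[Ballast.] For $0\le l\le h$, there are $N$ points at $\bar c_l$. They belong
to $K_l$.
\item[Switch points.] A switch $u$ on level $l$ consists of $m_l$ points at
$o_l+p_u$, where $p_u=(-1)^lP_u/m_l$. They belong to $K_l$ if $s_u=1$ and to
$K_{l-1}$ otherwise. Note that $\|p_u\|\le\sqrt5R_l$.
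\item[Tuning points.] For each switch $u$ on level $l$, each $j\in\{0,\dots,J\}$,
and each $t\in[2\lambda]$, let $z=R_l(\lambda^{-6}e_u+e_{j,u,t})$. There are
$\lambda^j$ points at each of $\bar c_l\pm z$. A \emph{tuning sign} $\epsilon_z$
sends the points at $\bar c_l+\epsilon_zz$ to $K_l$ and those at
$\bar c_l-\epsilon_zz$ to an auxiliary cluster $S_{l,j}$.
\end{description}
These are $O(N)=o(n)$ points. All remaining points are placed at $\bar c_{h+1}$ and
form $K_{h+1}$. There are $O(1)$ clusters, the dimension is $d_0=O(\lambda^3)$, and
all means have norm at most $1/2$.

Each $S_{l,j}$ receives $M=4B\lambda\le\lambda^3$ groups of points. Its nominal
center is $\bar c_l-\bar z_{l,j}$, where $\bar z_{l,j}$ is the average of the
corresponding $M$ vectors $\epsilon_zz$.

\begin{lemma}\label{lem:simulate}
Displace every point from its mean by an arbitrary vector of norm at most $\zeta$,
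in any Euclidean space that contains the construction. Then the tuning signs can be
chosen such that $k$-means, started from the centers of the initial state, performs
one step of the counter in each iteration.
\end{lemma}

\begin{proof}
Let $c_l$ be the actual center of $K_l$. Define the \emph{resting center} $c_l^0$ in
the same way, but with weight $1/2$ for all switch points of levels $l$ and $l+1$,
whatever their signs. It does not depend on the state. The tuning points shift these
centers by $O(M\lambda^JR_l/N)=O(R_l\lambda^{-20})$. The switch points and the
displacements shift them by $O(R_l\lambda^{-30})$. Hence, for $l\le h$,
\begin{equation}\label{eq:near}
 |K_l|=N\bigl(1+O(\lambda^{-19})\bigr),\qquad
 c_l,\,c_l^0=\bar c_l+O(R_l\lambda^{-20}).
\end{equation}
All other centers are within $\zeta$ of their nominal positions. By
Lemma~\ref{lem:stay} below, only switch points can move, and only between their two
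clusters. A switch point $x$ of level $l$ goes to $K_l$ or $K_{l-1}$ according to
whether
\[
 \varphi(x)=\tfrac12\bigl(\|x-c_{l-1}\|^2-\|x-c_l\|^2\bigr)
\]
is positive or negative. Let $\varphi^0$ be the same expression for the resting
centers, and let $y_i=c_i-c_i^0$. Then
\begin{equation}\label{eq:phi}
 \varphi(x)=\varphi^0(x)+(x-c_l^0)\cdot y_l-(x-c^0_{l-1})\cdot y_{l-1}
 +\tfrac12\bigl(\|y_{l-1}\|^2-\|y_l\|^2\bigr).
\end{equation}

The vector $2|K_i|y_i$ is the sum of $\pm(x-c_i^0)$ over the switch points of levels
$i$ and $i+1$, with the plus sign for those in $K_i$. A point of a switch $u$ on
level $l\in\{i,i+1\}$ satisfies $x-c_i^0=p_u+O(R_l\lambda^{-6})$. Therefore
\begin{equation}\label{eq:y}
 y_i=\frac{(-1)^i}{2N}V_i+O\bigl(\lambda^{-4}\sqrt{E_{i+1}}/N\bigr).
\end{equation}
Put $U_l=m_lR_l^2/N$. Both $y_{l-1}$ and $y_l$ have norm $O(\lambda^3m_lR_l/N)$, so
\eqref{eq:phi} and \eqref{eq:y} give
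\[
 \varphi(x)=\varphi^0(x)+\frac{\Phi_u}{2Nm_l}+O(\lambda^{-3}U_l).
\]
By Lemma~\ref{lem:counter}, the middle term has absolute value at least
$\lambda^{-2}U_l/2$. By Lemma~\ref{lem:tune} below, we can achieve
$\varphi^0(x)=O(\lambda^{-6}U_l)$. Then $\varphi(x)$ has the sign of $\Phi_u$.
\end{proof}

\begin{lemma}\label{lem:stay}
For all states and tuning signs, a switch point of level $l$ is closer to both
$c_{l-1}$ and $c_l$ than to any other center. Every other point is strictly closest
to the center of its own cluster.
\end{lemma}

\begin{proof}
Consider a point with mean $\bar x$ that is attached to $\bar c_l$ or to level $l$,
and a competing center of $K_i$ or $S_{i,j}$. Let $R=\max\{R_l,R_i\}$. The nominal
distances involved are $O(R)$. By~\eqref{eq:near}, the actual squared distances
differ from the nominal ones by $O(R^2\lambda^{-20})$. It thus suffices to find a
nominal margin of $\Omega(R^2\lambda^{-14})$.

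The point $\bar x$ differs from $\bar c_l$ or $o_l$ by a vector orthogonal to all
$g_i$. So a competitor $\bar c_i$ loses against $\bar c_l$ by at least
$\Delta_i^2$ if $i>l$, and by at least $R_l^2\lambda^{-14}$ if $i<l$. The only
exception is the tie with $\bar c_{l-1}$ for switch points.

For the auxiliary clusters, we have $\|\bar z_{i,j}\|^2=(1+o(1))R_i^2/M$ and
\[
 \|\bar x-\bar c_i+\bar z_{i,j}\|^2-\|\bar x-\bar c_i\|^2
 =\|\bar z_{i,j}\|^2+2(\bar x-\bar c_i)\cdot\bar z_{i,j}.
\]
If $\bar x=\bar c_i\pm\epsilon_zz$ for one of the vectors $z$ of $S_{i,j}$, the
inner product is $\pm(1+o(1))R_i^2/M$. Otherwise, it vanishes for $l\ne i$ and is
$O(\lambda^{-5}R_i^2/M)$ for $l=i$. So the points of $S_{i,j}$ prefer its nominal
center to $\bar c_i$, and all other points prefer $\bar c_i$. In both cases the
margin is $\Omega(R_i^2\lambda^{-3})$. Combining the two comparisons proves the
lemma.
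\end{proof}

\begin{lemma}\label{lem:tune}
The tuning signs can be chosen such that $\varphi^0(x)=O(\lambda^{-6}U_l)$ for all
switch points $x$ of all levels $l$.
\end{lemma}

\begin{proof}
We treat $l=1,\dots,h$ in this order, so $c^0_{l-1}$ is already fixed. The total
weight $N_l=(1+o(1))N$ in the definition of $c_l^0$ does not depend on the tuning
signs. Write $c_l^0=\hat c+\delta_J+\dots+\delta_0$, where
\[
 \hat c=\bar c_l+O(R_l\lambda^{-30}),\qquad
 \delta_j=\frac{\lambda^j}{N_l}\bigl(M\bar z_{l,j}+O(M\zeta)\bigr),
\]
and $\delta_j$ is the contribution of the tuning points with index $j$. For each
switch $u$ on level $l$, pick one of its points $x_u$ and let
$\psi_u(c)=\frac12(\|x_u-c^0_{l-1}\|^2-\|x_u-c\|^2)$. Put
$\omega_j=\lambda^{j-6}R_l^2/N_l$.

Up to $O(R_l\lambda^{-30})$, the vector $c^0_{l-1}-\bar c_{l-1}$ is a combination of
the vectors $z$ of level $l-1$. This combination has norm $O(R_l\lambda^{-20})$ and
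is orthogonal to $o_l+p_u-\bar c_{l-1}$. Hence
$|\psi_u(\hat c)|=O(R_l^2\lambda^{-30})\le2\lambda\omega_J$.

We now add $\delta_J,\dots,\delta_0$ one at a time. Every partial sum $c$ satisfies
$x_u-c=p_u-\Delta_lg_l/2+O(R_l\lambda^{-20})$. Adding $\delta_j$ thus changes
$\psi_u$ by
\[
 (x_u-c)\cdot\delta_j-\tfrac12\|\delta_j\|^2
 =(-1)^l\sqrt{\kappa_u}\,\omega_j\,n_{j,u}+O(\lambda^{-11}\omega_j),
\]
where $n_{j,u}$ is the sum of the $2\lambda$ tuning signs for $j$ and $u$. For each
$u$ separately, $n_{j,u}$ can be any even integer in $[-2\lambda,2\lambda]$. As
$1\le\sqrt{\kappa_u}\le3/2$, we can turn the bound $|\psi_u|\le2\lambda\omega_j$
into $|\psi_u|\le2\omega_j=2\lambda\omega_{j-1}$ for all $u$ at once. In the end,
$|\varphi^0(x_u)|\le2\omega_0=O(\lambda^{-6}U_l)$.

If $u$ has further points, then $l>l^*$, so $R_l>1/(10\lambda)$. Since
$\sigma\le1/n$, this implies $\zeta\le R_l/N$. The values of $\varphi^0$ on the
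points of $u$ therefore differ by at most
$2\zeta\|c_l^0-c_{l-1}^0\|=O(\lambda^{-6}R_l^2/N)$.
\end{proof}

\section{An Instance with Many Clusters}\label{sec:many}

A switch that consists of a single point cannot be smaller than the noise. With more
clusters, we can go further. We use groups of points whose perturbations cancel, and
we position the centers so precisely that each group moves as a whole. Both tasks
rely on the following lemma.

\begin{lemma}\label{lem:select}
Let $m\ge2$ blocks be given, each consisting of $L$ independent standard Gaussian
vectors in $\RR^d$. Let $\|t\|\le1$ and $0<r\le1$, and assume that
$\beta:=e^4m^{1+d/m}/L\le1/2$. With probability at least
$1-2\beta-L^{-m}(4\sqrt{md}/r)^d$, one can select one vector from each block such
that their sum is within distance $r$ of $t$.
\end{lemma}

\begin{proof}
A fixed selection succeeds with probability
$p\ge(2\pi m)^{-d/2}e^{-2/m}(2r/\sqrt d)^d\ge(r/(4\sqrt{md}))^d$. Consider two
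selections that agree in exactly $s<m$ blocks, and let $\varrho=s/m$. At points
$v,v'$ of norm at most $2$, the joint density of the two sums, divided by the
product of their densities, equals
\[
 (1-\varrho^2)^{-d/2}\exp\left(
 \frac{2\varrho\,v\cdot v'-\varrho^2(\|v\|^2+\|v'\|^2)}{2m(1-\varrho^2)}\right)
 \le m^{sd/m}e^{4s}.
\]
Here we used $(1-s/m)^{-1}\le m^{s/(m-1)}$, which follows from convexity. At most a
fraction $(m/L)^s$ of all pairs of selections agree in $s$ blocks. So the number $X$
of successful selections satisfies
$\operatorname{Var}X/(\mathrm EX)^2\le\sum_{s\ge1}\beta^s+1/(L^mp)$. Chebyshev's
inequality completes the proof.
\end{proof}

Let $\alpha=10^{-3}$. We write $X\lesssim Y$ if $X\le\lambda^CY$ for an absolute
constant $C$ and large $n$. We take $\gamma\le10^{-5}$ so small that
$\lambda^C\le n^{\alpha/10}$ for the finitely many constants $C$ that occur.

We extend the counter downwards by $H=\lfloor\alpha\log_{3267}n\rfloor$ levels
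$l=0,\dots,1-H$ with $B_l=3$. These levels satisfy
$n^{-\alpha}R_1^2\le E_l\le R_1^2$. We extend the path of main clusters by
$K_{-1},\dots,K_{-H}$, with $R_l=R_1$, $\Delta_l=\Delta_1$, and $N$ ballast points
each.

Let $m=2\lceil\lambda^{7/2}\rceil$ and $d=8m$. All coordinates used so far fit into
$m$ dimensions. We take $6m$ further basis vectors $f_{a,j}$ for $a\in[6]$ and
$j\in[m]$, and we call the last $m$ coordinates \emph{spare}. Let
\[
 v_{a,j}=\frac{R_1}m\Bigl(f_{a,j}-\frac1m\sum_{j'}f_{a,j'}\Bigr),
 \qquad\text{so that}\qquad\sum_jv_{a,j}=0 .
\]
Two kinds of points are added.
\begin{description}
\item[Candidates.] For each switch $u=(l,a)$ with $l\le0$ and each $j\in[m]$, there
are $\lceil\sqrt n\rceil$ points with mean $o_l+(-1)^j(p_u+v_{a,j})$, where
$p_u=(-1)^lP_u/m$.
\item[Sites.] For each $l\in\{-H,\dots,0\}$, there are $d^2$ blocks of $d^4$ sites.
A site consists of $w=N\lambda^{-27}$ points with a common mean $\bar c_l+z$. We
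draw the vectors $z$ independently, with independent centered Gaussian coordinates.
Their standard deviation is $R_1/\sqrt m$ in the spare coordinates and
$R_1\lambda^{-22}$ in the others. One site per block will belong to $K_l$. Every
other site forms a cluster of its own.
\end{description}
There are still $o(n)$ points outside $K_{h+1}$, and the number of clusters is
$O(d^6\log n)\le n^\gamma$.

\begin{lemma}\label{lem:many}
With probability $1-o(1)$ over the sites and the perturbation, there are initial
centers from which $k$-means simulates the extended counter step by step.
\end{lemma}

\begin{proof}
All probabilistic statements below hold simultaneously with probability $1-o(1)$.
First, every perturbation has norm at most $2\sigma\sqrt d\le\zeta$. Put
$\eta=R_1n^{-2\alpha}$, so that $n^{-2\alpha}\le\eta/\sigma\le1$.

\emph{Selecting the switch points.} The \emph{critical} coordinates of a level
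$l\le0$ are $g_l$ and those that occur in some $P_v$ with $v$ on one of the levels
$l-1,l,l+1$ that are at most $0$. There are at most $1+4\cdot8+3\cdot6=51$ of them.
A candidate is \emph{accurate} if its perturbation is at most $\eta$ in absolute
value in each critical coordinate. This has probability $\Omega(n^{-102\alpha})$. So
each pair $(u,j)$ has at least $n^{1/3}$ accurate candidates.

We apply Lemma~\ref{lem:select} to the noncritical coordinates of their
perturbations, multiplied by $(-1)^j/\sigma$, with $t=0$ and $r=\eta/\sigma$. It
selects, by a fixed rule, accurate points $x_{u,j}$ whose perturbations $\xi_{u,j}$
satisfy
\begin{equation}\label{eq:cancel}
 \sum_j(-1)^j\xi_{u,j}=O(m\eta).
\end{equation}
The point $x_{u,j}$ belongs to $K_l$ if $(-1)^js_u=1$ and to $K_{l-1}$ otherwise.

\emph{Choosing the bisectors.} For $l\le0$, we seek a hyperplane through $o_l$ and
the $6m$ selected points of level $l$. We take its normal to be $g_l+\tau$, where
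$\tau$ lies in the $6m$-dimensional span of all $v_{a,j}$ and the six vectors $e_u$
of this level. The conditions are
\[
 \tau\cdot\bigl(p_u+v_{a,j}+(-1)^j\xi_{u,j}\bigr)=-(-1)^jg_l\cdot\xi_{u,j}.
\]
Summing over $j$ and using~\eqref{eq:cancel} gives
$\sqrt{E_l}\,|\tau\cdot e_u|=O(m\eta(1+\|\tau\|))$. Subtracting the average over $j$
gives $(R_1/m)|\tau\cdot f_{a,j}|=O(\eta+\zeta\|\tau\|)$. Hence every solution
satisfies $\|\tau\|\lesssim\eta/\sqrt{E_l}\le n^{-3\alpha/2}$. The same estimates
show that the homogeneous system has only the zero solution, so $\tau$ exists and is
unique.

Let $c_0^*=\bar c_0$, and let $c^*_{l-1}$ be the mirror image of $c_l^*$ in the
hyperplane of level $l$. Each reflection adds $O(\Delta_1\|\tau\|)$ to the distance
from the nominal center. Thus
\begin{equation}\label{eq:shift}
 \|c_l^*-\bar c_l\|\lesssim R_1n^{-3\alpha/2}.
\end{equation}

Each unselected candidate of level $l$ is put into $K_{l-1}$ or $K_l$ according to
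its side of the hyperplane. Its distance from the hyperplane is at least
$R_1n^{-2/3}$. To see this, fix a candidate. Condition on everything but the
$g_l$-coordinate of its perturbation, and on whether this coordinate lies in
$[-\eta,\eta]$. This determines the selection and, if the candidate is not selected,
the hyperplane. The conditional density is $O(1/\eta)$. So the failure probability
is $O(n^{2\alpha-2/3})$, and there are only $\lesssim\sqrt n$ candidates.

\emph{Steering the centers.} Define the resting centers as before, with weight $1/2$
for the selected points. For $l\le0$, the equation $c_l^0=c_l^*$ prescribes the sum
of the offsets of the $d^2$ chosen sites, where the offset of a site is the average
of its points minus $\bar c_l$. The prescribed value does not depend on the sites.
Its norm is $O(N\zeta/w)=O(R_1\lambda^{-33})$, the main contribution being the noise
of the ballast. The offsets are independent Gaussian vectors whose coordinates have
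standard deviations between $R_1\lambda^{-22}$ and $R_1$. After rescaling the
coordinates, Lemma~\ref{lem:select} applies with $d^2$ blocks, $L=d^4$, and
$r=n^{-2}$. It yields a choice of sites with
\[
 c_l^0=c_l^*+O(R_1n^{-2}).
\]
As $m$ is even, \eqref{eq:cancel} shows that
\begin{equation}\label{eq:ymicro}
 y_i=\frac{(-1)^i}{2|K_i|}\bigl(V_i+O(m\eta)\bigr)\qquad\text{for }i<0 .
\end{equation}
In the same way, level $0$ contributes to $y_0$ as required in~\eqref{eq:y}. So
\eqref{eq:near} holds for all $l\le h$, \eqref{eq:y} holds for all $i\ge-1$, and
$c_0^0=\bar c_0+O(R_1\lambda^{-30})$. This is all that Section~\ref{sec:few} uses
about $K_0$. We choose the tuning signs as there, and the levels $l\ge1$ follow
their fields.

\emph{Points that stay.} As the nominal position of a site, take $\bar c_l$ plus the
spare part of $z$. The rest of $z$ is an error of $O(R_1\lambda^{-20})$. The spare
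parts have squared norms $(1+o(1))R_1^2$ and pairwise inner products $o(R_1^2)$, and
they are orthogonal to the rest of the construction. So every point outside a site
prefers $\bar c_l$ to that site by a nominal margin of $\Omega(R_1^2)$. The points
of the site prefer it to $\bar c_l$ by the same margin. With this addition, the
proof of Lemma~\ref{lem:stay} goes through, with candidates treated as switch
points.

The unselected candidates do not move either. For the centers $c^*$, they have
$|\varphi|=\Omega(\Delta_1R_1n^{-2/3})$. Passing to the actual centers changes
$\varphi$ only by $\lesssim R_1^2/n$.

\emph{The new levels.} Let $x=x_{u,j}$ be on level $l\le0$. It lies on the bisector
of $c^*_{l-1}$ and $c^*_l$, so $\varphi^0(x)=O(R_1^2n^{-2})$. We claim that
\begin{equation}\label{eq:field}
 (-1)^j\varphi(x)=\frac{\Phi_u}{2Nm}+o\Bigl(\frac{E_l}{Nm}\Bigr).
\end{equation}
Let $i\in\{l-1,l\}$. If $l<0$, then $V_i$ has norm $O(\sqrt{E_l})$ and uses only
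critical coordinates other than $g_l$. In these coordinates, $x-c_i^0$ equals
$(-1)^jp_u$ up to an error $\lesssim R_1n^{-3\alpha/2}$, by accuracy
and~\eqref{eq:shift}. We insert~\eqref{eq:ymicro} into~\eqref{eq:phi}. Replacing
$|K_i|$ by $N$ costs $O(\lambda^{-19}E_l/(Nm))$. The other errors are
\[
 \lesssim\frac{R_1n^{-3\alpha/2}\sqrt{E_l}+R_1\eta}{N}+\frac{R_1^2}{n^2}
 \lesssim\frac{n^{-\alpha}E_l}N .
\]
If $l=0$, then $x-c_i^0=(-1)^j(p_u+v_{a,j})\pm\Delta_1g_0/2+O(\zeta)$. This vector
has norm $O(R_1/m)$, and $v_{a,j}$ and $g_0$ are orthogonal to $V_i$. We
insert~\eqref{eq:y} into~\eqref{eq:phi}. The error is $O(\lambda^{-4}R_1^2/(Nm))$,
and $E_0=\Theta(R_1^2)$.

This proves~\eqref{eq:field}. On the new levels, Lemma~\ref{lem:counter} gives
$|\Phi_u|=\Omega(E_l)$. Hence all $m$ points of $u$ follow the sign of $\Phi_u$.
\end{proof}

\section{Proofs of the Theorems}\label{sec:proofs}

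\subsection{The Upper Bound}

Assume that the conclusion of Lemma~\ref{lem:slow} holds. Every labeling has
potential at most $\sum_j\|x_j\|^2\le n(\sqrt d+\rho)^2\le36nkd\ln n$. In any run,
each block of $k^q$ consecutive changes of the labeling decreases the potential by
more than $\eps$. Therefore
\[
 T\le k^q\Bigl(1+\frac{36nkd\ln n}{\eps}\Bigr)
 =O\Bigl(k\ln n\cdot n^{40k/r}(2k)^{14r}\cdot\frac{n^{2+2/d}}{\sigma^2}\Bigr).
\]
The choice $r=\max\{k,\lceil\sqrt{k\ln n/\ln(2k)}\rceil\}$ gives the bound of
Theorem~\ref{thm:upper}. The remaining outcomes have probability at most $W^{-1}$.
Since $T\le W$, they add at most $1$ to the expectation. \qed

\subsection{The Lower Bounds}

For Theorem~\ref{thm:lower}, we may assume $\gamma\le1$. Take the instance of
Section~\ref{sec:few}, and note that $d\ge n^\gamma\ge d_0$. Repeat each coordinate
$\lfloor d/d_0\rfloor$ times, pad with zeros, and add $1/2$ to all coordinates. This
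maps the means into $[0,1]^d$ and multiplies all distances by the same factor, which
is at least $\sqrt{d/(2d_0)}$.

With probability at least $1-ne^{-d/2}$, all perturbations have norm at most
$2\sigma\sqrt d$. In the original scale, this is at most
$\sigma\sqrt{8d_0}\le\zeta$. Lemma~\ref{lem:simulate} and~\eqref{eq:steps} then give
$T\ge n^{2-\gamma}/\sigma^2$. Surplus centers are placed far away and are discarded
in the first iteration. This proves Theorem~\ref{thm:lower}.
Corollary~\ref{cor:tight} follows from Theorems~\ref{thm:upper}
and~\ref{thm:lower}, since $\gamma$ is arbitrary.

For Theorem~\ref{thm:many}, we may assume that $\gamma$ is as small as
Section~\ref{sec:many} requires. Add $1/2$ to all coordinates of that instance. Its
means lie in $[0,1]^d$ with probability $1-o(1)$. By averaging, some fixed choice of
the sites has this property and satisfies the conclusion of Lemma~\ref{lem:many}
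with probability $1-o(1)$ over the perturbation. The new levels multiply the bound
in~\eqref{eq:steps} by $3^H=\Omega(n^{0.000135})$. As $\gamma\le10^{-5}$, we obtain
$T\ge n^{2.0001}/\sigma^2$. \qed

\section{Conclusions}

For $k\log k=o(\log n)$, the $k$-means method needs $n^{2+2/d+o(1)}/\sigma^2$
iterations on perturbed inputs, and in high dimension neither exponent can be
lowered. For $k=n^\gamma$, the exponent of $n$ is strictly larger than $2$.

We have not optimized the constant $2.0001$, and the correct exponent for
unrestricted $k$ remains open. So does the value of $k$, between
$\log n/\log\log n$ and $n^\gamma$, at which the quadratic bound ceases to hold. Our
lower bounds also need $\sigma\le1/n$, a growing dimension, and carefully chosen
initial centers. It would be interesting to know whether the factor $n^{2/d}$ is
necessary, and whether random seeding leads to a smaller exponent.

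\end{document}
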